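\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\expto}{\rightsquigarrow}
\newcommand{\post}[1]{\langle #1\rangle}
\DeclareMathOperator*{\avg}{avg}
\allowdisplaybreaks

\title{Calibrated Soft Tensor Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

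\begin{document}
\maketitle
\vspace{-35pt}

\begin{abstract}
Bayesian tensor regression uses a low-rank prior to estimate more coefficients than there are observations, and reports credible intervals and a list of important entries. When the true coefficient tensor is not of low rank, these reports can be entirely wrong. We show that a nonparametric softening of the prior repairs them, \emph{for every bounded coefficient tensor and for any low-rank prior}. The low-rank structure is used only to group the entries, and the distribution of the entries in each group is left unknown. We consider independent Gaussian predictors and a sample size equal to any multiple, however small, of the number of entries. For all but a vanishing fraction of such sample sizes, we find the limit of the marginal posteriors. They are the posteriors of scalar normal means problems whose priors are the empirical distributions of the \emph{true} coefficients within the groups selected by the data. Consequently, credible intervals have their nominal frequentist coverage on average over the entries, up to an arbitrarily small change of their endpoints, and the Bayesian false discovery rate bounds the actual false discovery proportion. A variant of the prior gives these guarantees simultaneously on all large sub-tensors. We also obtain an exact formula for the cumulative risk. The true tensor is deterministic, and no assumption is made on its rank or sparsity.
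\end{abstract}

\textit{keywords:} calibration, compound decisions, Dirichlet process, false discovery rate, low rank, parafac, proportional asymptotics, tensor regression

\section{Introduction}

When a scalar outcome is regressed on an image or a network, the scientific question usually concerns the individual entries of the predictor. In brain connectomics, for instance, one wants to know which connections are related to a trait, and how sure one can be about each of them. The number of entries $P$ exceeds the sample size $n$, so structure is imposed on the coefficient tensor, most often through the parallel factors (PARAFAC) decomposition. This structure is rarely believed to hold exactly, and with $n<P$ the prior is not washed out by the data. Why, then, should the posterior probabilities be trusted?

In this paper, we prove that they can be trusted once the structure is softened enough. For every fixed bounded coefficient tensor, the entrywise statements made by the softened posterior are true at the frequencies that it claims.

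\subsection{Uncertainty quantification in the literature}

Low-rank tensor regression was developed by \citet{zhou2013} and, in Bayesian form, by \citet{guhaniyogi2017}. \citet{papadogeorgou2021} observed that the resulting ``hard'' PARAFAC posterior selects entries poorly: in two of their scenarios, about 12\% and 29\% of the selected entries were false. They proposed Softer, which adds Gaussian random effects to the PARAFAC factors, and proved weak consistency at every tensor when the dimension is fixed. Their simulations have $n=400$ and $P=1024$, and their application has a similar ratio. They left open both the behavior of soft posteriors in growing dimension and the question of multiplicity control under structured priors.

Frequentist confidence intervals are available for tensors of low rank \citep{xia2022,wen2024,agterberg2024}. For a general tensor with $n$ proportional to $P$, consistent estimation is impossible and the Bernstein--von Mises theorem does not apply. The natural requirement is then validity on average over the entries, as in \citet{wahba1983} and \citet{armstrong2022}. The behavior of Bayesian methods in this regime is among the open directions collected by \citet{maleki2026}.

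Much is known when the coefficients are drawn independently from the prior used by the analyst. \citet{guo2005} predicted that the posterior decouples into scalar problems. \citet{reeves2019} and \citet{barbier2019} proved the corresponding formulas for the mutual information and the risk, and \citet{celentano2023} obtained calibrated marginals from the Thouless--Anderson--Palmer approximation. For independent coefficients with an unknown law, \citet{mukherjee2023}, \citet{fan2023}, \citet{fan2026} and \citet{shenoy2026} estimate that law, and the first of these papers proves average coverage under mean-field conditions. \citet{ahn2022} control the false discovery rate by placing posterior quantities inside a frequentist test.

Less is known when the prior is misspecified. \citet{barbier2021} treat Gaussian priors. Closest to our first theorem, \citet{saenz2026} show that, for a deterministic signal and a fixed strongly log-concave product prior, the marginal posteriors are Gaussian tilts of the \emph{assumed} prior. Closest to our method, \citet{weinstein2019} propose a nonparametric exchangeable prior in order to imitate an oracle who knows the empirical distribution of the coefficients, following the compound decision theory of \citet{robbins1951}. \citet{wu2025} develop empirical Bayes methods for exchangeable arrays. To our knowledge, no earlier result gives frequentist calibration of a posterior based on a low-rank prior, at an arbitrary coefficient tensor, with $n<P$.

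\subsection{Our contribution}

We start from any prior on tensors with $o(P)$ PARAFAC parameters. We group the entries according to their low-rank values, and give the distribution of the coefficients in each group a nonparametric prior. For this \emph{soft prior} and any bounded true tensor, we obtain three results, valid for all but a vanishing fraction of the sample sizes proportional to $P$.

First, we identify the marginal posteriors (Theorem~\ref{thm:main}). A debiased posterior mean behaves like the true tensor plus Gaussian noise, and the posterior denoises it using the true within-group distributions. Second, the posterior is calibrated, its intervals have the right average coverage, and its false discovery rate is honest (Theorem~\ref{thm:cal}). Third, its mean is at least as accurate as any estimator that ignores the tensor structure. If the prior may also split its groups, calibration holds on all large sub-tensors at once, and the mean is at least as accurate as the best approximation of any fixed rank (Theorem~\ref{thm:split}). The prior is a nonparametric relative of Softer, and we make no claim for the original Gaussian version.

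The difficulty is that the posterior is not log-concave, can undergo phase transitions, and selects among nearly exponentially many groupings with the same data that it uses for inference. Our main tool (Lemma~\ref{lem:rigid}) shows that, wherever the Bayes risk of a product prior is continuous in $n/P$, the posterior mean is insensitive even to changes of measure of size $e^{o(P)}$. This yields decoupling with exponentially high probability, and hence for many groupings at once. We then show that, at most sample sizes, the groupings favored by the data are not at a phase transition and all lead to the same inference.

\section{Tensor regression in growing dimension}

\subsection{Notation}

Tensors have a fixed number $K\ge2$ of modes, with dimensions $p_1,\dots,p_K$ and $P=\prod_kp_k$ entries. Limits are taken as $P\to\infty$ with $\sum_kp_k=o(P)$. We index entries by $j=(j_1,\dots,j_K)$, treat tensors as vectors in $\R^P$, and write $\avg_j=P^{-1}\sum_j$. For vectors in $\R^P$ or in $\R^n$ we use the \emph{normalized} inner product and norm
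\[
(u,v)=u^Tv/P,\qquad \|u\|^2=(u,u).
\]
The set $\cP$ of probability measures on $[-1,1]$ is compact under the Wasserstein-1 distance $W$. For arrays of such measures, and for the corresponding product measures, we put $d(\mu,\mu')=\avg_jW(\mu_j,\mu'_j)$.

Suppose that $t\sim G\in\cP$ is observed through $h=t+g/\sqrt\omega$, where $g\sim N(0,1)$. Its posterior is
\[
T_\omega(G,h)(dt)\ \propto\ \exp\{-\omega(t-h)^2/2\}\,G(dt).
\]
This measure is jointly continuous in $(\omega,G,h)$ and $\omega$-Lipschitz in $h$.

\subsection{The regression model}

For units $i=1,\dots,n$, we observe a tensor predictor $X_i$ with independent $N(0,1/P)$ entries and
\begin{equation}\label{eq:model}
y_i=\langle X_i,B^0\rangle_F+\epsilon_i,\qquad \epsilon_i\sim N(0,\tau^2),
\end{equation}
where all predictors and errors are independent and $\tau>0$ is fixed and known. We write this as $y=XB^0+\epsilon$, with $X$ of dimension $n\times P$. The true tensor $B^0\in[-1,1]^P$ is deterministic and otherwise arbitrary. Any other fixed bound on its entries reduces to this one by rescaling. The scaling of $X_i$ keeps the variance of the outcome bounded.

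Given a product measure $\mu$ on $[-1,1]^P$, the \emph{Bayes model for $\mu$} is \eqref{eq:model} with $B^0$ replaced by an independent draw $B^*\sim\mu$. We denote by $I_n(\mu)$ the mutual information between $B^*$ and the data in this model.

\section{Entry selection using the hard PARAFAC}\label{sec:hard}

A tensor of rank at most $D$ has entries $L_j=\sum_{a=1}^D\prod_{k=1}^K\gamma^{(a)}_{k,j_k}$, which are polynomials of degree $K$ in $v=D\sum_kp_k$ parameters. Such tensors produce few patterns. By \citet{warren1968}, $N\ge v$ polynomials of degree at most $K$ in $v$ variables have at most $(4eKN/v)^v$ strict sign vectors. Divide the line into $m\ge2$ fixed intervals, closed on the right, and record the interval containing each $L_j$. Applying Warren's bound with slightly increased endpoints shows that, for $v\le P$,
\begin{equation}\label{eq:warren}
\log(\text{number of possible records})\le v\log(4eKmP/v).
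\end{equation}
This is $o(P)$ when $v=o(P)$ and $m$ is fixed or grows slowly. A hard prior therefore cannot follow an irregular tensor, and its posterior gives no warning of this.

\begin{prop}[Failure of the hard PARAFAC]\label{prop:hard}
Let $D\sum_kp_k=o(P)$ and $n/P\to\delta>0$. Consider a prior on the tensors in $[-1,1]^P$ of rank at most $D$ which gives mass $e^{-o(P)}$ to every ball of fixed radius around the constant tensor $1/2$. There are tensors $B^0\in\{0,1\}^P$ for which the fraction of entries covered by their 95\% equal-tailed credible intervals tends to $0$ in probability, and the fraction of true zeros among the entries whose intervals exclude zero tends to $1/2$.
\end{prop}

All proofs are given in Appendix~\ref{app}.

\section{Nonparametric softening}

\subsection{Soft priors}

The same bound \eqref{eq:warren} shows that a low-rank structure cannot overfit. We keep this property, and let the structure determine only which entries share a distribution.

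\begin{definition}\label{def:soft}
Let $\cZ$ be a finite set, each element $z$ of which assigns a label $z_j\in\{1,\dots,m\}$ to every entry. Entries with the same label form a \emph{cell}. A \emph{soft prior} is given by
\[
z\sim\nu,\qquad G_1,\dots,G_m\in\cP\ \text{ independent given }z,\qquad B_j\mid z,G\ \sim\ G_{z_j}\ \text{ independently},
\]
where $\nu$ is any distribution on $\cZ$, and
\begin{enumerate}[label=(\alph*),nosep]
\item $m=o(P)$ and $\log|\cZ|=o(P)$;
\item for every $\eta>0$ there is $c_\eta>0$, not depending on $P$, $z$ or $a$, such that given $z$ each $G_a$ lies in any specified $W$-ball of radius $\eta$ with probability at least $c_\eta$.
\end{enumerate}
\end{definition}

By compactness, (b) holds for any fixed prior with full support on $\cP$. An example is a Dirichlet process whose base measure has full support, with or without an atom at zero.

\begin{remark}\textit{Softening the PARAFAC.}
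Draw $L$ from \emph{any} prior on tensors of rank at most $D$, and let $z_j$ be the interval containing $L_j$. By \eqref{eq:warren}, condition (a) holds whenever $D\sum_kp_k=o(P)$ and $m$ is fixed or grows slowly. For a $p\times\dots\times p$ tensor this allows every $D=o(p^{K-1})$. The prior of $G_a$ may be centered at the $a$th interval, so that coefficients vary around their low-rank values. Alternatively, for fixed $D$, one can let $z_j$ list the rounded contributions $\gamma^{(a)}_{k,j_k}$ of the rows through $j$. The law of an entry is then an unknown function of these contributions, whereas in Softer it is a prescribed one. Block models and node-selection models are covered in the same way.
\end{remark}

\subsection{The posterior distribution of the entries}

Let $q_j$ be the marginal posterior of $B_j$, let $\widehat B$ be the posterior mean, and let $R_n=\E\|\widehat B-B^0\|^2$ be its frequentist risk. Define a precision and a debiased posterior mean by
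\[
\omega_n=\frac{n/P}{\tau^2+R_n},\qquad H=\widehat B+\frac{X^T(y-X\widehat B)}{\tau^2\omega_n}.
\]
For $z\in\cZ$, let $\mu^z_j$ be the empirical distribution of the \emph{true} coefficients in the cell containing $j$, and let $\mu^z=\bigotimes_j\mu^z_j$.

\begin{theorem}[Limit of the marginal posteriors]\label{thm:main}
Fix $0<\delta_0<\delta_1$, a soft prior, and any sequence of tensors $B^0\in[-1,1]^P$. There are sets $\cN_P$, containing all but $o(P)$ of the integers in $[\delta_0P,\delta_1P]$, such that the following limits hold in probability for every sequence $n\in\cN_P$, with $(z,G)$ drawn from the posterior.
\begin{enumerate}[label=(\roman*)]
\item $\|\widehat B-B^0\|^2-R_n\to0$ and $\avg_j\Var(q_j)-R_n\to0$.
\item $\avg_jW(G_{z_j},\mu^z_j)\to0$ and $\avg_jW\big(q_j,\,T_{\omega_n}(\mu^z_j,H_j)\big)\to0$.
\item For every bounded Lipschitz function $\psi$ on $\cP\times[-1,1]\times\R$,
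\[
\avg_j\Big\{\psi(\mu^z_j,B^0_j,H_j)-\int\E_g\,\psi\big(\mu^z_j,t,t+g/\sqrt{\omega_n}\big)\,\mu^z_j(dt)\Big\}\to0 .
\]
\end{enumerate}
Moreover, uniformly over all $n\le\delta_1P$,
\begin{equation}\label{eq:risk}
\frac12\sum_{t<n}\log\Big(1+\frac{R_t}{\tau^2}\Big)=\min_{z\in\cZ}\Big\{I_n(\mu^z)+\log\frac1{\nu(z)}\Big\}+o(P).
\end{equation}
\end{theorem}

By (i), the posterior variance estimates the actual squared error, so it can replace $R_n$ in the definition of $H$. By (iii), the regression has been reduced to a normal means problem. By (ii), the posterior solves that problem with the correct priors. Because the sequence $B^0$ is arbitrary, the conclusions are uniform in $B^0$, although the set $\cN_P$ depends on it. The exceptional sample sizes accommodate phase transitions, at which the risk drops abruptly.

\begin{remark}\textit{When the hard structure is true.}
We have $I_n(\mu^z)\le(n/2)\log\{1+\avg_j\Var(\mu^z_j)/\tau^2\}$. Suppose that $B^0$ is within $o(1)$ of a tensor that is constant on the cells of some $z$ with $\nu(z)=e^{-o(P)}$. Then \eqref{eq:risk} gives $R_n\to0$ outside $o(P)$ sample sizes, and by (i) the soft posterior collapses onto the hard structure.
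\end{remark}

\subsection{Coverage and false discoveries}

To select entries, fix a continuous function $\kappa:[-1,1]\to[0,1]$ that equals one on the values regarded as null. For example, $\kappa(t)=(1-|t|/\eta)_+$ is suitable for the null value zero, with any small $\eta>0$. Then $\ell_j=\int\kappa\,dq_j$ is the posterior probability that entry $j$ is null or nearly so. Some tolerance of this kind is natural, since the data cannot distinguish zero from sufficiently small non-zero coefficients. A \emph{selection} is a set $A$ of entries such that $\ell_j\le\ell_{j'}$ whenever $j\in A$ and $j'\notin A$.

\begin{theorem}[Frequentist calibration]\label{thm:cal}
In the setting of Theorem~\ref{thm:main}, the following hold for $n\in\cN_P$.
\begin{enumerate}[label=(\roman*)]
\item For every continuous $\psi$ on $\cP\times[-1,1]$,
\[
\avg_j\psi(q_j,B^0_j)=\avg_j\int\psi(q_j,t)\,q_j(dt)+o_p(1).
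\]
\item Let $[l_j,u_j]$ be the equal-tailed credible interval of level $1-\alpha$. For every $\eta>0$,
\begin{align*}
\avg_j1\{l_j-\eta\le B^0_j\le u_j+\eta\}&\ge1-\alpha-o_p(1),\\
\avg_j1\{l_j+\eta\le B^0_j\le u_j-\eta\}&\le1-\alpha+o_p(1).
\end{align*}
\item Uniformly over all selections $A$,
\[
\sum_{j\in A}\kappa(B^0_j)=\sum_{j\in A}\ell_j+o_p(P).
\]
\end{enumerate}
\end{theorem}

The usual Bayesian rule takes the largest selection $A$ in which the average of $\ell_j$ is at most $\alpha$ \citep{muller2007}. By (iii), it makes at most $\alpha|A|+o_p(P)$ false discoveries. Its false discovery proportion is therefore at most $\alpha+o_p(1)$ whenever it selects a non-vanishing fraction of the entries. This gives a frequentist meaning, in tensor regression, to the automatic multiplicity adjustment of hierarchical models \citep{scott2010}.

\subsection{Sub-tensors and comparison with other estimators}

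Investigators often focus on a sub-network after seeing the data. To protect such inference, we let the prior split its cells. Let $\cS$ be a family of sets of entries with $\log|\cS|=o(P)$ that contains every sub-tensor $A_1\times\dots\times A_K$. Starting from $(\cZ,\nu,m)$ as in Definition~\ref{def:soft}, choose integers $s_P\to\infty$ so slowly that $2^{s_P}m+s_P\log|\cS|=o(P)$. Independently draw $z_0\sim\nu$, an integer $s\in\{0,\dots,s_P\}$ with probability proportional to $\exp(-sP/\sqrt{s_P})$, and uniform elements $S_1,S_2,\dots$ of $\cS$. The cells of $z=(z_0,S_1,\dots,S_s)$ are those of $z_0$, split by each of $S_1,\dots,S_s$. With priors on the cell distributions satisfying (b), this is again a soft prior, which we call a \emph{splitting prior}.

An estimator is \emph{equivariant for a partition} if permuting the predictor's entries within cells permutes the estimate in the same way. It may be tuned with knowledge of $B^0$. The Lasso, ridge regression and all Bayes rules with exchangeable priors are equivariant for the partition with a single cell.

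\begin{theorem}[Risk comparisons and calibration on sub-tensors]\label{thm:split}
The sets $\cN_P$ can be chosen so that the following also hold for $n\in\cN_P$.
\begin{enumerate}[label=(\roman*)]
\item Under any soft prior, every estimator equivariant for the single-cell partition has risk at least $R_n-o(1)$ at $B^0$.
\item Under a splitting prior and for fixed $k$, the same is true for every estimator equivariant for a partition generated by $k$ members of $\cS$. Also, for every fixed $D$,
\[
R_n\le\inf_{\mathrm{rank}(L)\le D}\|B^0-L\|^2+o(1).
\]
\item Under a splitting prior and for fixed $c>0$, Theorem~\ref{thm:cal} holds with averages and selections taken within $S$, simultaneously for all $S\in\cS$ with $|S|\ge cP$.
\end{enumerate}
\end{theorem}

\section{Discussion}

A low-rank prior need not be believed in order to give valid uncertainty. After nonparametric softening, the quality of the structure determines the risk through \eqref{eq:risk}, while calibration holds whatever that quality is. The only property of the PARAFAC needed for calibration is the entropy bound \eqref{eq:warren}, so Theorems~\ref{thm:main} and~\ref{thm:cal} apply equally to other structured priors in linear regression.

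The results have limits. They concern averages over a positive fraction of the entries, so they do not cover one prespecified entry, or a list of $o(P)$ discoveries, and they come without rates. They describe the exact posterior and do not address the time needed to sample from it. The sample size is close to what learning the cell distributions requires, since estimating an unknown coefficient distribution needs $n\ge P^{1-o(1)}$ even when there is a single cell \citep{fan2026}. The most important restriction is to independent Gaussian predictors, which we use for symmetry and concentration. Calibration under the correlated designs of imaging studies, and for binary outcomes, remains open.

\appendix
\numberwithin{equation}{section}
\section{Proofs}\label{app}

Throughout, $n/P$ is bounded. Constants may depend on this bound and on $\tau$, and inequalities are asserted for large $P$. For a suitable $C_0$, the event
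\[
\cE=\{\|X\|_{\rm op}\le C_0,\ \|\epsilon\|\le C_0\}
\]
has probability at least $1-e^{-cP}$. We write $F\expto a$ if for every $\eta>0$ there is $c>0$ with $\Pr(|F-a|>\eta)\le e^{-cP}$.

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:hard}}]
Let $B^0$ have independent Bernoulli$(1/2)$ entries. By \eqref{eq:warren}, the support of the prior has an $\eta$-net of size $e^{o(P)}$ for every $\eta>0$. Apply Hoeffding's inequality and chi-squared concentration on the net, and use Lipschitz continuity on $\cE$. Uniformly over the support, this gives
\[
\|y-XL\|^2=\delta\big(\tau^2+\|B^0-L\|^2\big)+o_p(1)=\delta\big(\tau^2+\tfrac14+\|L-\tfrac12\|^2\big)+o_p(1).
\]
By the prior mass condition, the posterior expectation of $\|L-\frac12\|^2$ tends to zero. So all but $o_p(P)$ of the intervals lie in $(1/4,3/4)$. This proves both claims for random $B^0$, and hence for some deterministic sequence.
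\end{proof}

\subsection{Concentration, symmetry and continuity}

Let $\xi=(B^*,X,\epsilon)$ and $y=XB^*+\epsilon$. We consider both the Bayes model, where $B^*\sim\mu$, and the \emph{fixed model}, where $B^*=B^0$. For a prior $\mu$, let
\[
Z_\mu=\int\exp\{-P\|y-XB\|^2/(2\tau^2)\}\,\mu(dB).
\]
Brackets $\post{\cdot}_\mu$ denote expectation over independent posterior draws $B,B^1,B^2,\dots$. The variable $P^{-1}\log Z_\mu$ has uniformly bounded second moment. In the Bayes model,
\begin{equation}\label{eq:info}
\E\log Z_\mu=-I_n(\mu)-n/2,\qquad 0\le I_{n+1}(\mu)-I_n(\mu)\le\tfrac12\log(1+\tau^{-2}).
\end{equation}

\paragraph{Concentration.}
Put $\dist(\xi,\xi')=\|B^*-B^{*\prime}\|+\|X-X'\|_{\rm op}+\|\epsilon-\epsilon'\|$. Call a statistic $F(\xi)$ \emph{stable} if, for every $\eta>0$, there are $\eta',c>0$ and events of probability at least $1-e^{-cP}$ on which $\dist(\xi,\xi')\le\eta'$ implies $|F(\xi)-F(\xi')|\le\eta$. In either model,
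\begin{equation}\label{eq:conc}
F\text{ stable}\quad\Longrightarrow\quad F-\mathrm{median}(F)\expto0,
\end{equation}
with exponents depending only on the constants in the definition. When second moments are bounded, the mean can replace the median.

To see this, let $\varrho(\xi,\xi')$ be the fraction of coordinates where $B^*$ and $B^{*\prime}$ differ, plus $\|X-X'\|_F+\|\epsilon-\epsilon'\|$. By the bounded differences and Gaussian concentration inequalities, functions that are 1-Lipschitz for $\varrho$ are sub-Gaussian with variance $O(1/P)$. Apply this to the distance from a set, and note that $\dist\le2\sqrt\varrho+\varrho$. It follows that the $\eta'$-neighborhood of any event of probability at least $1/4$ has an exponentially small complement. Taking the events where $F$ is above or below its median gives \eqref{eq:conc}.

\paragraph{Symmetry.}
Let $z$ have at most $m=o(P)$ cells and let $B^*\sim\mu^z$. Rearrange $B^*$ within each cell into the same order as $B^0$, and call the result $B^\circ$. The empirical measure of $N$ draws from $G\in\cP$ has expected $W$-distance at most $N^{-1/2}$ from $G$. Summing over the cells gives
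\begin{equation}\label{eq:sym}
\E\|B^\circ-B^0\|^2\le2\sqrt{m/P}\to0.
\end{equation}
Consider a statistic that is invariant under simultaneous within-cell permutations of $B^*$ and of the columns of $X$. Its law in the Bayes model for $\mu^z$ equals its law at $(B^\circ,X,\epsilon)$, and this input is close to the input $(B^0,X,\epsilon)$ of the fixed model.

\begin{lemma}[Continuity]\label{lem:cont}
Let $f(\xi,B^1,\dots,B^L)$ be bounded by $C$ and $C$-Lipschitz in each argument for $\xi\in\cE$. Then $P^{-1}\log Z_\mu$ and $P^{-1}\log\post{e^{Pf}}_\mu$ are uniformly continuous in $\xi\in\cE$ and in the product measure $\mu$, for the metric $\dist+d$. The modulus depends on $f$ only through $C$ and $L$, and does not depend on $P$.
\end{lemma}

\begin{proof}
Both are linear combinations of terms $P^{-1}\log\int e^{PF}d\mu^{\otimes L}$ with $F$ bounded and Lipschitz. Such a term is Lipschitz in $\xi$. To compare $\mu$ and $\mu'$, couple $U\sim\mu^{\otimes L}$ and $U'\sim\mu'^{\otimes L}$ optimally in each coordinate, independently across coordinates. For $0<a<1$,
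\[
F(U')\le F(U)+a+\frac{C'}{aP}\sum_i|U_i-U_i'|.
\]
Apply H\"older's inequality with exponents $1+a$ and $(1+a)/a$. Using boundedness of $F$ and the inequality $e^{sx}\le1+e^{2s}x$ for $s\ge0$ and $0\le x\le2$, we obtain
\[
P^{-1}\log\E e^{PF(U')}\le P^{-1}\log\E e^{PF(U)}+C''a+C_a\,d(\mu,\mu').
\]
Choose $a$ small, and exchange the roles of $\mu$ and $\mu'$.
\end{proof}

\begin{lemma}[Estimating additive functionals]\label{lem:add}
For $\varepsilon,\eta,C>0$ there is $c_0>0$ with the following property. Given $C$-Lipschitz functions $f_j:[-1,1]\to[-C,C]$, some statistic based on $k=\lfloor\varepsilon P\rfloor$ observations is within $\eta$ of $\avg_jf_j(B^*_j)$ with probability at least $1-e^{-c_0P}$, for every fixed $B^*$.
\end{lemma}

\begin{proof}
Let $s^2=\|B^*\|^2+\tau^2$ and $\hat s^2=y^Ty/k$. Conditioning the predictors on the outcomes gives
\[
V:=\frac PkX^Ty=\frac{\hat s^2}{s^2}B^*+\hat s\sqrt{P/k}\,\big\{g-(1-\tau/s)g_\parallel\big\},
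\]
where $g\sim N(0,I_P)$ and $g_\parallel$ is its projection on the span of $B^*$. Hence $\hat s\expto s$, in the sense that the difference $\expto0$, and $\|V-B^*-s\sqrt{P/k}\,g\|\expto0$, uniformly in $B^*$. Approximate each $f_j$ within $\eta/3$ by a trigonometric polynomial $\sum_uc_{ju}e^{iut}$, whose frequencies, coefficients and number of terms are bounded in terms of $\eta$ and $C$. Use the real part of
\[
\avg_j\sum_uc_{ju}\exp\{iuV_j+u^2\hat s^2P/(2k)\}.
\]
Replacing $V$ by $B^*+s\sqrt{P/k}\,g$ and $\hat s$ by $s$ changes this by an amount $\expto0$. What remains is an average of independent bounded variables, whose means are the approximations to $f_j(B^*_j)$. Hoeffding's inequality completes the proof.
\end{proof}

\subsection{Rigidity of the posterior under a product prior}

Fix a 1-Lipschitz function $\phi:[-1,1]\to[-1,1]$, applied entrywise to tensors. In the Bayes model for $\mu$, let
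\[
b^\phi_n=\E\|\phi(B^*)-\post{\phi(B)}_\mu\|^2.
\]
This lies in $[0,1]$ and is non-increasing in $n$. We write $b_n$ when $\phi$ is the identity. Define
\begin{gather*}
\Lambda(w)=P^{-1}\log\post{e^{P(w,\phi(B))}}_\mu,\qquad
\Delta(B)=\big|\|B\|^2-\|B^*\|^2\big|+\big|\|y-XB\|^2-\|\epsilon\|^2\big|,\\
\Gamma_\lambda(\xi,\mu)=\sup_{\|w\|\le1}\frac{\Lambda(\lambda w)+\Lambda(-\lambda w)}\lambda+\frac1{\lambda P}\log\post{e^{\lambda P\Delta(B)}}_\mu .
\end{gather*}
Both terms of $\Gamma_\lambda$ are non-negative and non-decreasing in $\lambda>0$. We call a sequence of product priors \emph{$\phi$-rigid}, in a given model, if for every $\eta>0$ there is $\lambda>0$ with $\Pr(\Gamma_\lambda>\eta)\to0$. By Lemma~\ref{lem:cont}, $\Gamma_\lambda$ is uniformly continuous on $\cE$. So by \eqref{eq:conc} the probability in this definition can be taken exponentially small.

The next proof uses the blowing-up idea from strong converses in information theory \citep{ahlswede1976}, followed by selection on held-out data.

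\begin{lemma}[Rigidity]\label{lem:rigid}
Let $n/P\to\delta>0$, and suppose that
\begin{equation}\label{eq:nojump}
\lim_{\varepsilon\downarrow0}\limsup_{P\to\infty}\big(b^\phi_{n-\lfloor\varepsilon P\rfloor}-b^\phi_{n+\lfloor\varepsilon P\rfloor}\big)=0.
\end{equation}
Then $\mu$ is $\phi$-rigid in its Bayes model.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$, an integer $L\ge1/\eta$, and $k=\lfloor\varepsilon P\rfloor$ with $0<\varepsilon<\delta$ such that $b^\phi_{n-k}-b^\phi_{n+k}\le\eta$. Take $c_0$ from Lemma~\ref{lem:add} with $C=4$, and let $s=c_0/8$. For the posterior based on $t\in\{n-k,n\}$ observations, put
\[
F=\Big\|\phi(B^*)-\frac1L\sum_{l=1}^L\phi(B^l)\Big\|^2,\qquad U_t=-\frac1{sP}\log\post{e^{-sPF}}_\mu\in[0,4],\qquad u_t=\E U_t.
\]
Lemma~\ref{lem:cont} and \eqref{eq:conc} give $U_t-u_t\expto0$. Given the data, $B^*$ is another posterior draw. Jensen's inequality therefore gives
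\begin{equation}\label{eq:u1}
u_t\le(1+1/L)\,b^\phi_t\le b^\phi_t+\eta.
\end{equation}

\textit{An exponentially reliable estimator.}
If $U_t\le u_t+\eta$, the posterior probability that $F\le u_t+2\eta$ is at least
\[
e^{-sP(u_t+\eta)}-e^{-sP(u_t+2\eta)}\ge e^{-6sP}.
\]
Draw $\lceil e^{7sP}\rceil$ independent $L$-tuples from the posterior, and form the candidate $L^{-1}\sum_l\phi(B^l)$ from each. With exponentially high probability, some candidate has squared error at most $u_t+2\eta$. The squared error of a given candidate is an additive functional of $B^*$. Using $k$ new observations and Lemma~\ref{lem:add}, we estimate all these errors within $\eta$, with failure probability at most $2e^{7sP-8sP}$. The candidate with the smallest estimate then has squared error at most $u_t+4\eta$.

Average this estimator over the auxiliary draws. By the inequalities of Jensen and Markov, we obtain an estimator $A_t$, based on $t+k$ observations, with
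\begin{equation}\label{eq:u2}
\Pr\big(\|\phi(B^*)-A_t\|^2>u_t+5\eta\big)\le e^{-cP},\qquad\text{and so}\qquad b^\phi_{t+k}\le u_t+6\eta.
\end{equation}

\textit{Changes of measure.}
Now use $n$ observations. Let $\rho$ be a data-dependent probability measure whose density with respect to the posterior is at most $e^{2\lambda P}$, and let $M_\rho=\int\phi\,d\rho$. Let $Q$ be the law under which the data have their usual distribution and $B^*\sim\rho$ given the data. The density of $Q$ with respect to the Bayes model is at most $e^{2\lambda P}$. For small enough $\lambda$, the exponentially rare events above remain rare under $Q$. Hence
\[
\E_Q\|\phi(B^*)-A_{n-k}\|^2\le u_{n-k}+6\eta,\qquad \E_QU_n\ge u_n-2\eta .
\]
On the other hand, the density bound and Jensen's inequality give $U_n\le\int F\,d\rho^{\otimes L}+2\lambda L/s$. If $2\lambda L/s\le\eta$, it follows that
\[
\E_QU_n\le\E_Q\|\phi(B^*)-M_\rho\|^2+2\eta.
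\]
Under $Q$, the conditional mean of $\phi(B^*)$ given the data is $M_\rho$. The Pythagorean identity, \eqref{eq:u1} and \eqref{eq:u2} now give
\[
\E\|M_\rho-A_{n-k}\|^2\le u_{n-k}-u_n+10\eta\le b^\phi_{n-k}-b^\phi_{n+k}+17\eta\le18\eta.
\]

Let $w$ be a measurable maximizer in the first term of $\Gamma_\lambda$, and let $\rho_\pm$ be the posterior tilted by $\exp\{\pm\lambda P(w,\phi(B))\}$. Both satisfy the density bound. By convexity of $\Lambda$, the first term is at most $(w,M_{\rho_+}-M_{\rho_-})$, so its mean is at most $2\sqrt{18\eta}$. It concentrates around its mean by Lemma~\ref{lem:cont} and \eqref{eq:conc}.

\textit{The second term.}
The variables $\|B^*\|^2$ and $\|\epsilon\|^2$ concentrate exponentially, and $(B,X,y)$ has the same law as $(B^*,X,y)$. Hence $\Delta(B)\expto0$. As $\Delta$ is bounded on $\cE$, for small $\lambda$ we have $\E[1_\cE\post{e^{\lambda P\Delta}}_\mu]\le e^{\lambda\eta P}+1$. By Markov's inequality, the second term is at most $2\eta$ with probability tending to one. Since $\eta$ is arbitrary, $\mu$ is $\phi$-rigid.
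\end{proof}

We record what rigidity gives. Suppose that $\xi\in\cE$ and $\Gamma_\lambda(\xi,\mu)\le\eta$. Jensen's inequality gives $(w,\post{\phi(B)})\le\Lambda(w)$ for all $w$. Together with Chernoff's bound, this yields
\begin{equation}\label{eq:rig1}
\post{\Delta}_\mu\le\eta,\qquad\sup_{\|w\|\le1}\big\langle1\{|(w,\phi(B)-\post{\phi(B)}_\mu)|>2\eta\}\big\rangle_\mu\le2e^{-\lambda\eta P}.
\end{equation}
By Lemma~\ref{lem:cont}, there is also $\eta'>0$, depending only on $\eta$ and $\lambda$, such that $\xi'\in\cE$ and $\dist(\xi,\xi')+d(\mu,\mu')\le\eta'$ imply
\begin{equation}\label{eq:rig2}
\Gamma_\lambda(\xi',\mu')\le2\eta,\qquad\|\post{\phi(B)}_{\xi',\mu'}-\post{\phi(B)}_{\xi,\mu}\|\le2\eta.
\end{equation}
For the second bound, note that the inner product of the difference with $\lambda w$, $\|w\|\le1$, is at most
\[
\Lambda_{\xi',\mu'}(\lambda w)+\Lambda_{\xi,\mu}(-\lambda w)\le\lambda\eta+\lambda\Gamma_\lambda(\xi,\mu).
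\]
Thus, under $\phi$-rigidity, Lipschitz functions of $\xi\in\cE$ and $\post{\phi(B)}_\mu$ are stable. By \eqref{eq:sym} and \eqref{eq:rig2}, rigidity of $\mu^z$ in its Bayes model implies rigidity in the fixed model. Permutation-invariant statistics of this Lipschitz kind then have the same limits in the two models.

\subsection{The posterior for one partition}

Let $\pi$ be a random probability measure on vectors $v$, with mean $\bar v$. We say that $\pi$ has \emph{spread $s$} if it is supported in a ball of fixed radius with probability tending to one, and
\[
\int\big|\|v-\bar v\|^2-s\big|\,d\pi+\iint|(v-\bar v,v'-\bar v)|\,d\pi\,d\pi\to0\quad\text{in probability}.
\]
The following fact is essentially due to \citet{diaconis1984}.

\begin{lemma}\label{lem:proj}
Let $\pi$ have spread $s$, and let $x\sim N(0,I/P)$ be independent of $\pi$. The law of $x^T(v-\bar v)$ under $\pi$ converges weakly in probability to $N(0,s)$. Its moment generating function and the derivative of that function converge locally uniformly in probability.
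\end{lemma}

\begin{proof}
For real $u$, the expectation over $x$ of $|\int e^{iux^T(v-\bar v)}d\pi-e^{-u^2s/2}|^2$ equals
\[
\iint e^{-u^2\|v-v'\|^2/2}d\pi\,d\pi-2e^{-u^2s/2}\int e^{-u^2\|v-\bar v\|^2/2}d\pi+e^{-u^2s},
\]
which tends to zero in probability. The bound on the support makes every exponential moment bounded in probability, and this gives the second claim.
\end{proof}

\begin{prop}\label{prop:one}
Let $\mu=\mu^z$ for a deterministic sequence of partitions with $o(P)$ cells, and let $n/P\to\delta>0$. Suppose that $b_{\lfloor\delta'P\rfloor}\to\beta(\delta')$ for all $\delta'>0$, and that $\beta$ is continuous at $\delta$. Put
\[
b=\beta(\delta),\qquad\omega=\frac{\delta}{\tau^2+b},\qquad M=\post B_\mu,\qquad h=M+\frac{X^T(y-XM)}{\tau^2\omega}.
\]
In the Bayes model,
\begin{enumerate}[label=(\alph*)]
\item $\|B^*-M\|^2\expto b$, and $(w,B^*-M)\expto0$ for any data-dependent $w$ with $\|w\|\le2$. Also $I_{n+1}(\mu)-I_n(\mu)\to\frac12\log(1+b/\tau^2)$.
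\end{enumerate}
In the fixed model,
\begin{enumerate}[label=(\alph*),resume]
\item $\|B^0-M\|^2\expto b$. Let $\eta_P\to0$, and write $M'$ and $q'_j$ for the posterior mean and marginals under a product prior $\mu'$. Then the supremum over $d(\mu',\mu)\le\eta_P$ of
\[
\|M'-M\|+\big\langle\big|\|B-M'\|^2-b\big|+|(B^1-M',B^2-M')|\big\rangle_{\mu'}+\avg_jW\big(q'_j,T_\omega(\mu_j,h_j)\big)
\]
tends to zero in the sense of $\expto$.
\item For any deterministic functions $\psi_j$ that are uniformly bounded and uniformly Lipschitz,
\[
\avg_j\big\{\psi_j(h_j)-\E_g\psi_j(B^0_j+g/\sqrt\omega)\big\}\expto0.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Steps 2 and 3 are leave-one-out calculations of a standard kind \citep[see][]{reeves2019,saenz2026}. Rigidity supplies the concentration that they need.

\textit{Step 1: the spread.}
By monotonicity of $b_n$ and continuity of $\beta$, \eqref{eq:nojump} holds for the identity. So $\mu$ is rigid for the identity in both models. The statistics $\|B^*-M\|^2$ and $\|B^*\|^2-\|M\|^2$ are stable and invariant, and each has mean $b_n\to b$ in the Bayes model. Hence each $\expto b$ in both models. Now
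\[
\|B-M\|^2=\|B\|^2-\|M\|^2-2(M,B-M).
\]
By \eqref{eq:rig1}, the posterior therefore has spread $b$. With \eqref{eq:rig2}, this proves (b) apart from its last term. The claim about $w$ in (a) follows from \eqref{eq:rig1}, because $B^*$ is a posterior draw in the Bayes model.

\textit{Step 2: adding an observation.}
Work in the Bayes model. Let $(x,y_{\rm new})$ be a new observation and $a=y_{\rm new}-x^TM$, so that $a$ converges in law to $N(0,\tau^2+b)$. By Lemma~\ref{lem:proj},
\begin{equation}\label{eq:pred}
\log\big\langle e^{-(y_{\rm new}-x^TB)^2/(2\tau^2)}\big\rangle=-\frac12\log\Big(1+\frac b{\tau^2}\Big)-\frac{a^2}{2(\tau^2+b)}+o_p(1).
\end{equation}
The left side lies between $-\post{(y_{\rm new}-x^TB)^2}/(2\tau^2)$ and $0$, so it is uniformly integrable. Taking expectations and using \eqref{eq:info} completes (a).

The same lemma shows that, after the new observation is included, the posterior mean of its residual is $\tau^2a/(\tau^2+b)+o_p(1)$. This posterior mean has fourth moment at most $3\tau^4$, so its second moment tends to $\tau^4/(\tau^2+b)$. Apply this with $n-1$ in place of $n$. Exchangeability of the observations gives $\E\|y-XM\|^2\to\tau^4\omega$. This statistic is stable and invariant, so in both models
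\begin{equation}\label{eq:resid}
\|y-XM\|^2\expto\tau^4\omega.
\end{equation}

\textit{Step 3: removing an entry.}
Work in either model. Take any sequence of indices $j$, and let $x$ now be the $j$th column of $X$. Let $\pi$ be the posterior law of $r=y-XB$ when the factor $\mu_j$ of the prior is replaced by a point mass at $B^*_j$. Then $\pi$ is a function of $B^*$, $\epsilon$ and the other columns, so it is independent of $x$.

The modified prior is within distance $2/P$ of $\mu$. By \eqref{eq:rig2} and \eqref{eq:resid}, the mean $\bar r$ of $\pi$ satisfies $\|\bar r\|^2\to\tau^4\omega$. By \eqref{eq:rig1}, $\|r\|^2$ concentrates at $\delta\tau^2$. Linear functionals of $r$ also concentrate, since $r$ is an affine function of $B$ and $\|X\|_{\rm op}\le C_0$. As in Step 1, $\pi$ has spread $s=\delta\tau^2-\tau^4\omega$. Moreover,
\[
x^Tx\to\delta,\qquad x^T\bar r=\tau^2\sqrt\omega\,g_j+o_p(1),
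\]
where $g_j$ is standard normal and independent of $B^*$.

Write $u=t-B^*_j$. The posterior density of $B_j$ at $t$, with respect to $\mu_j$, is proportional to
\[
e^{-u^2x^Tx/(2\tau^2)}\int e^{ux^Tr/\tau^2}d\pi=\exp\{u\sqrt\omega\,g_j-\omega u^2/2+o_p(1)\}.
\]
This holds uniformly in $|u|\le2$, by Lemma~\ref{lem:proj} and the identity $s/\tau^4-\delta/\tau^2=-\omega$. Given $B_j=t$, the posterior mean of $x^T(y-XB)=x^Tr-u\,x^Tx$ is, by the same lemma,
\[
x^T\bar r+u(s/\tau^2-\delta)+o_p(1)=\tau^2\sqrt\omega\,g_j-\tau^2\omega u+o_p(1).
\]
Average over $t$, and write $q^\mu_j$ for the marginal posterior under $\mu$. We obtain
\begin{equation}\label{eq:cavity}
h_j=B^*_j+g_j/\sqrt\omega+o_p(1),\qquad W\big(q^\mu_j,T_\omega(\mu_j,h_j)\big)=o_p(1).
\end{equation}
These errors are uniform in $j$ in probability, because the sequence of indices was arbitrary.

\textit{Step 4: exponential probability.}
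Let $\mathsf m_\phi(G,\omega)$ be the Bayes risk for estimating $\phi(t)$ in the scalar problem with prior $G$ and precision $\omega$. It is jointly continuous. Steps 1--3 apply at every continuity point $\delta'$ of $\beta$, and \eqref{eq:cavity} gives
\[
b^\phi_{\lfloor\delta'P\rfloor}=\avg_j\,\mathsf m_\phi\Big(\mu_j,\frac{\delta'}{\tau^2+\beta(\delta')}\Big)+o(1).
\]
Let such points approach $\delta$ from both sides. By monotonicity, \eqref{eq:nojump} holds for every $\phi$. So $\mu$ is $\phi$-rigid for every $\phi$, in both models.

A finite net of 1-Lipschitz functions determines $W$ to any given accuracy. Hence \eqref{eq:rig2} controls the change of the whole array of marginal posteriors, in the metric $d$, under small changes of $\xi$ and $\mu$. In particular, $\avg_jW(q^\mu_j,T_\omega(\mu_j,h_j))$ is stable, as is $\avg_j\psi_j(h_j)$. Their means are given by \eqref{eq:cavity}. Now \eqref{eq:conc} proves (c), and together with \eqref{eq:rig2} it gives the last term of (b).
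\end{proof}

\subsection{The posterior under a soft prior}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Since $\|H\|$ is bounded on $\cE$, a countable family of functions $\psi$ suffices in (iii). Thus (i)--(iii) say that countably many errors $e_k$ tend to zero. Put $e_P(n)=\sum_k2^{-k}\E\min(1,|e_k|)$. We show that every subsequence has a further subsequence along which $e_P(\lfloor\delta P\rfloor)\to0$ for almost every $\delta\in(0,\delta_1)$. Dominated convergence then gives $\sum_{n\le\delta_1P}e_P(n)=o(P)$, and Markov's inequality gives the sets $\cN_P$.

Define
\[
f_z(n)=P^{-1}\{I_n(\mu^z)-\log\nu(z)\},\qquad f_P(n)=\min_zf_z(n).
\]
We have $0\le f_P(0)\le P^{-1}\log|\cZ|\to0$. By \eqref{eq:info} and the Arzel\`a--Ascoli theorem, we may assume that $f_P(\lfloor\delta P\rfloor)$ converges locally uniformly to a Lipschitz function $f(\delta)$ with $f(0)=0$. From now on, $n=\lfloor\delta P\rfloor$ with $\delta>0$.

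\textit{Step 1: the marginal likelihood.}
Let $\mu^{z,G}=\bigotimes_jG_{z_j}$. Write $\KL(\mu,\mu')$ for the Kullback--Leibler divergence between the laws of the data in the two Bayes models. The statistic $Z_{\mu^{z,G}}$ is invariant under permutations within the cells of $z$. By \eqref{eq:sym}, Lemma~\ref{lem:cont} and \eqref{eq:info}, in the fixed model and uniformly in $(z,G)$,
\begin{equation}\label{eq:evid}
\E\log Z_{\mu^{z,G}}=-I_n(\mu^z)-n/2-\KL(\mu^z,\mu^{z,G})+o(P).
\end{equation}
By Definition~\ref{def:soft}(a), the measures $\mu^{z,G}$ have a net of size $e^{o(P)}$ at every fixed $d$-radius. Lemma~\ref{lem:cont}, \eqref{eq:conc} and a union bound give
\[
\sup_{z,G}\big|\log Z_{\mu^{z,G}}-\E\log Z_{\mu^{z,G}}\big|=o_p(P).
\]

Next, for product measures and every $\eta>0$,
\begin{equation}\label{eq:ident}
d(\mu,\mu')\ge\eta\quad\Longrightarrow\quad\KL(\mu,\mu')\ge c(\eta,\delta)P,\qquad c(\eta,\delta)>0.
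\end{equation}
Indeed, Kantorovich duality gives 1-Lipschitz functions $f_j$, bounded by one, with $\avg_j\int f_j\,d(\mu_j-\mu'_j)\ge\eta$. Hoeffding's inequality and Lemma~\ref{lem:add} then give a test between the two Bayes models with exponentially small errors. The data processing inequality proves \eqref{eq:ident}.

Given $z$, the event $d(\mu^{z,G},\mu^z)\le\eta$ has prior probability at least $c_\eta^m=e^{-o(P)}$. Let $Z_n$ be the marginal likelihood of the soft prior, that is, the prior average of $Z_{\mu^{z,G}}$. The preceding bounds and Lemma~\ref{lem:cont} give
\begin{equation}\label{eq:total}
P^{-1}\log Z_n\to-f(\delta)-\delta/2
\end{equation}
in probability and in mean. They also show that, for some $\eta_P\to0$, the posterior probability of
\begin{equation}\label{eq:select}
z\in\cZ^*:=\{z:f_z(n)\le f_P(n)+\eta_P\}\qquad\text{and}\qquad d(\mu^{z,G},\mu^z)\le\eta_P
\end{equation}
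tends to one in probability. This proves the first claim in (ii).

\textit{Step 2: the selected partitions are not at a phase transition.}
Suppose that $f$ is differentiable at $\delta$, as it is almost everywhere. Take any deterministic sequence $z$ with $f_z(n)-f_P(n)\to0$. By Helly's theorem, along a further subsequence the Bayes risks $b_{\lfloor\delta'P\rfloor}$ of $\mu^z$ converge to a non-increasing function $\beta(\delta')$. Proposition~\ref{prop:one}(a), applied at the continuity points of $\beta$, gives
\[
f_z(\lfloor\delta'P\rfloor)\to\tilde f(\delta'):=f(\delta)+\frac12\int_\delta^{\delta'}\log\{1+\beta(t)/\tau^2\}\,dt.
\]
The function $\tilde f$ lies above $f$ and touches it at $\delta$. Hence $\tilde f'(\delta-)\le f'(\delta)\le\tilde f'(\delta+)$. Since $\tilde f$ is concave, all three derivatives are equal. So $\beta$ is continuous at $\delta$, and its value there is the number $b=b(\delta)$ defined by
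\begin{equation}\label{eq:slope}
\tfrac12\log(1+b/\tau^2)=f'(\delta).
\end{equation}

This value depends neither on the sequence $z$ nor on the further subsequence. Therefore Proposition~\ref{prop:one} holds for every such sequence, with the same $b$ and $\omega$. Choosing the worst sequence shows that its exponents are uniform over $z\in\cZ^*$, and over arrays $(\psi_j)$ with given bounds. By a union bound, its conclusions in the fixed model hold in probability simultaneously for all $z\in\cZ^*$ and any $e^{o(P)}$ prespecified arrays. We write $M^z$ and $h^z$ for the quantities in that proposition.

\textit{Step 3: the selected partitions have the same posterior mean.}
Take a new observation $(x,y_{\rm new})$ from the fixed model. Let $\mathsf p(z,G)$ be the bracket on the left of \eqref{eq:pred}, computed under $\mu^{z,G}$. Its posterior average is $\bar{\mathsf p}=Z_{n+1}/Z_n$. With $(z,G)$ drawn from the posterior given $n$ observations, define
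\[
J_n=\E\log\bar{\mathsf p}-\E\log\mathsf p(z,G)=\E\Big\{\frac{\mathsf p}{\bar{\mathsf p}}-1-\log\frac{\mathsf p}{\bar{\mathsf p}}\Big\}\ge0.
\]
By Step 2 and \eqref{eq:select}, the posterior under $\mu^{z,G}$ has spread $b$, its mean is within $o_p(1)$ of $M^z$, and $\|B^0-M^z\|^2\to b$. So \eqref{eq:pred} holds with $a=y_{\rm new}-x^TM^z$, and
\[
\E\log\mathsf p(z,G)\to-f'(\delta)-1/2
\]
for almost every $\delta$. These expectations are uniformly bounded. The terms $\E\log\bar{\mathsf p}$ telescope, so \eqref{eq:total} gives $P^{-1}\sum_{n<\delta_1P}J_n\to0$. After passing to a subsequence, $J_{\lfloor\delta P\rfloor}\to0$ for almost every $\delta$.

Fix such a $\delta$ at which $f$ is differentiable. Then $\mathsf p/\bar{\mathsf p}\to1$ in probability. For two independent posterior draws $z$ and $z'$, \eqref{eq:pred} yields
\[
x^T(M^z-M^{z'})\,\big(2y_{\rm new}-x^TM^z-x^TM^{z'}\big)\to0.
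\]
The second factor contains an independent Gaussian error, so it has a bounded density. The first factor must therefore tend to zero. It is conditionally $N(0,\|M^z-M^{z'}\|^2)$, and so $\|M^z-M^{z'}\|\to0$ in probability.

Averaging over the second draw gives $\|\widehat B-M^z\|\to0$. Hence the squared error of $\widehat B$, the average posterior variance, and $R_n$ all tend to $b$. This proves (i), and shows that $\omega_n\to\omega$ and $\|H-h^z\|\to0$. Integrating \eqref{eq:slope} over $\delta$ proves \eqref{eq:risk} along the subsequence, and hence along the whole sequence.

\textit{Step 4: the selected partitions have the same cell distributions.}
Let $\mathsf e(G,h)$ be the mean of $T_\omega(G,h)$. By Proposition~\ref{prop:one}(b), $\avg_j|M^z_j-\mathsf e(\mu^z_j,h^z_j)|\to0$, and likewise for $z'$. Step 3 then gives
\[
\avg_j\big|\mathsf e(\mu^z_j,h^z_j)-\mathsf e(\mu^{z'}_j,h^z_j)\big|\to0.
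\]
There are only $e^{o(P)}$ pairs $(z,z')$, so Proposition~\ref{prop:one}(c) applies to these summands. It gives $\avg_j\Psi(\mu^z_j,\mu^{z'}_j,B^0_j)\to0$, where
\[
\Psi(G,G',t)=\E_g\big|\mathsf e(G,t+g/\sqrt\omega)-\mathsf e(G',t+g/\sqrt\omega)\big|.
\]
The function $\Psi$ is continuous on a compact set. It vanishes only if $G=G'$, because $\omega\,\mathsf e(G,\cdot)$ is the logarithmic derivative of $h\mapsto\int e^{\omega ht-\omega t^2/2}G(dt)$, and this determines $G$. So $\Psi$ is bounded away from zero on $\{W(G,G')\ge\eta\}$, and $d(\mu^z,\mu^{z'})\to0$ in probability.

\textit{Step 5: conclusion.}
The marginal $q_j$ is the posterior average, over $(z',G')$, of the marginals under $\mu^{z',G'}$. By Proposition~\ref{prop:one}(b), these are close in $d$ to $T_\omega(\mu^{z'}_j,h^{z'}_j)$. By Steps 3 and 4, they are then close to $T_{\omega_n}(\mu^z_j,H_j)$. Convexity of $W$ completes (ii). For (iii), apply Proposition~\ref{prop:one}(c) with $\psi_j=\psi(\mu^z_j,B^0_j,\cdot)$, and recall that $\mu^z_j$ is the empirical distribution of $B^0$ on the cell of $j$.
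\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cal}}]
By passing to a subsequence, assume that the limits in Theorem~\ref{thm:main} hold almost surely, and fix a realization. Along any further subsequence on which $\omega_n$ and the empirical law of $(\mu^z_j,B^0_j,H_j,q_j)$ converge, the limit is the law of $(G,t,h,q)$, where
\[
t\mid G\sim G,\qquad h=t+g/\sqrt\omega,\qquad q=T_\omega(G,h),
\]
and $g$ is independent of $(G,t)$. By tightness, it suffices to verify the claims along such subsequences. Bayes' rule gives $t\mid q\sim q$, which proves (i).

For (ii), let $U$ be the randomized probability integral transform of $t$ under $q$. It is uniform on $[0,1]$ and lies between $q[-1,t)$ and $q[-1,t]$. Failure of the widened interval implies the closed condition
\[
q[-1,t-\eta]\ge1-\alpha/2\quad\text{or}\quad q[t+\eta,1]\ge1-\alpha/2.
\]
In the limit this forces $U\notin(\alpha/2,1-\alpha/2)$, an event of probability $\alpha$. Coverage by the narrowed interval implies the closed condition
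\[
q[-1,t+\eta)\le1-\alpha/2\quad\text{and}\quad q(t-\eta,1]\le1-\alpha/2,
\]
which in the limit forces $U\in[\alpha/2,1-\alpha/2]$. The portmanteau theorem proves (ii).

For (iii), let $\ell=\int\kappa\,dq$ and fix $c$. The equation $\ell=c$ reads
\[
\int\{\kappa(s)-c\}\,e^{\omega hs-\omega s^2/2}\,G(ds)=0.
\]
The left side is analytic in $h$, and it vanishes identically only if $\kappa=c$ holds $G$-almost surely. Since $h$ has a density given $G$, the event $\{\ell=c,\ \kappa(t)\ne c\}$ has probability zero. Now take any sequence of selections $A$, with thresholds converging to $c$ along a subsequence. The entries with $\ell_j$ near $c$ make a vanishing contribution, so
\[
P^{-1}\sum_{j\in A}\{\kappa(B^0_j)-\ell_j\}\to\E\big[\{\kappa(t)-\ell\}1\{\ell<c\}\big]=0.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:split}}]
The claims add countably many errors to $e_P(n)$. It therefore suffices to prove them for $n=\lfloor\delta P\rfloor$, with $\delta$ as fixed in Step 3 of the proof of Theorem~\ref{thm:main}. Recall that $R_n\to b$.

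\textit{Part (i).}
Take a sequence $z$ with $f_z(n)-f_P(n)\to0$, and an estimator $\widetilde B$ that is equivariant for $z$. Clipping reduces its risk, so assume that $\widetilde B\in[-1,1]^P$. Draw $B^*\sim\mu^z$, let $B'$ be $B^0$ rearranged within cells into the order of $B^*$, and generate the data from $B'$. By equivariance, the risk at $B^0$ equals $\E\|\widetilde B-B'\|^2$.

By \eqref{eq:sym}, the law of $(B^*,X,y)$ has Kullback--Leibler divergence at most $n\E\|B'-B^*\|^2/(2\tau^2)=o(P)$ from the Bayes model. Events that are exponentially rare in the Bayes model thus have vanishing probability. Proposition~\ref{prop:one}(a), with $w=\widetilde B-M^z$, gives
\[
\|\widetilde B-B^*\|^2\ge\|B^*-M^z\|^2-2(w,B^*-M^z)=b+o_p(1).
\]
So the risk is at least $b-o(1)$. An estimator equivariant for the single-cell partition is equivariant for every $z$, and (i) follows.

\textit{Part (ii).}
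Let $z\in\cZ^*$ have $s$ splits. Since $f_z(n)$ is bounded, $s=O(\sqrt{s_P})$. For fixed $k$, the element $z''$ obtained by adding any $k$ further splits therefore belongs to $\cZ$, and
\[
\log\{\nu(z)/\nu(z'')\}=kP/\sqrt{s_P}+k\log|\cS|=o(P).
\]
The factors of $\mu^z$ are constant on the cells of both $z$ and $z''$. Computing $\E\log Z_{\mu^z}$ from \eqref{eq:evid} in both ways gives
\[
I_n(\mu^z)-I_n(\mu^{z''})=\KL(\mu^{z''},\mu^z)+o(P).
\]
Because $z$ nearly minimizes $f_z(n)$, the divergence is $o(P)$. With \eqref{eq:ident} we conclude that, uniformly in $z\in\cZ^*$ and in the added splits,
\begin{equation}\label{eq:regular}
f_{z''}(n)-f_P(n)\to0,\qquad d(\mu^{z''},\mu^z)\to0.
\end{equation}
This is a likelihood version of the increment argument behind weak regularity \citep{frieze1999} and multicalibration \citep{hebert2018}. The argument of part (i), applied to $z''$, proves the first claim.

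For the second claim, it suffices to consider $L$ with $\|L\|\le2$. Such a tensor has a Tucker representation with at most $D$ orthogonal factors in each mode, each of mean square one, and with core entries bounded by $2$. Outside a fraction $KD/C^2$ of the entries, all factors are bounded by $C$. Round the factors on $[-C,C]$, clip the resulting tensor to $[-1,1]$, and set it to zero on the remaining entries. For $C$ large and a fine rounding, the result $L'$ is within $\eta$ of the clipped version of $L$, so $\|B^0-L'\|\le\|B^0-L\|+\eta$. It is constant on the cells generated by a number of sub-tensors that depends only on $K$, $D$ and $\eta$. Apply the first claim to the constant estimator $L'$, and let $\eta\downarrow0$.

\textit{Part (iii).}
Apply Proposition~\ref{prop:one}(c) to the $e^{o(P)}$ arrays $\psi_j=1\{j\in S\}\,\psi(\mu^z_j,B^0_j,\cdot)$. Let $z''$ be $z$ split by $S$. Uniformly over $S\in\cS$,
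\[
\frac1P\sum_{j\in S}\psi(\mu^z_j,B^0_j,H_j)=\frac1P\sum_{j\in S}\int\E_g\,\psi(\mu^z_j,t,t+g/\sqrt\omega)\,\mu^{z''}_j(dt)+o_p(1).
\]
By \eqref{eq:regular}, we may replace $\mu^{z''}_j$ by $\mu^z_j$. So Theorem~\ref{thm:main}(iii) holds for averages within $S$, uniformly over $|S|\ge cP$. So does Theorem~\ref{thm:main}(ii), whose summands are non-negative. The proof of Theorem~\ref{thm:cal} now applies to the empirical law on any sequence of such sets, which may depend on the data.
\end{proof}

\end{document}
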